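\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb{C}}}
\def\GG{{\mathbb{G}}}
\def\PP{{\mathbb{P}}}
\def\cO{{\mathcal{O}}}
\def\cE{{\mathcal{E}}}
\def\cI{{\mathcal{I}}}
\def\cS{{\mathcal{S}}}
\def\cU{{\mathcal{U}}}
\def\fg{{\mathfrak g}}
\def\fso{\mathfrak{so}}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\Cl{\mathrm{Cl}}
\def\id{\mathrm{id}}
\def\eps{\epsilon}

\begin{document}

\title{Deformations and open orbits of spinorial Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frassineti and Manivel listed eighteen Fano manifolds cut out by spinors in
orthogonal Grassmannians, and studied their rigidity and quasi-homogeneity one
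at a time, partly by computer. We give short proofs by hand, based on one
estimate for weights and two lemmas on orbits. Seventeen of the manifolds are
locally rigid, while the remaining one turns out to have one modulus. Sixteen
are quasi-homogeneous, and the other two have cohomogeneity exactly one.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection*{Rigid Fano manifolds}
Outside the rational homogeneous spaces, few Fano manifolds of Picard number one
are known to be locally rigid, or to have an open orbit under their automorphism
group. Prehomogeneous representations supply candidates: if such a
representation is the space of sections of a homogeneous bundle, the general
zero locus does not depend on the section, and the stabilizer of the section
acts on it. Frassineti and Manivel \cite{fm} carried this out for spin
representations. The purpose of this note is to give simpler proofs of their two
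main theorems.

\subsection*{Spinor bundles}
Let $V$ be a non-degenerate complex quadratic space of dimension $m$. Let
$n=\lfloor m/2\rfloor$ and $G=Spin(V)$, with Lie algebra $\fg=\wedge^2V$. Given
dual maximal isotropic subspaces $E=\langle e_1,\dots,e_n\rangle$ and
$F=\langle f_1,\dots,f_n\rangle$, the spin representation is
$\Delta=\wedge^\bullet E$. For $m$ even, its even and odd parts are the
half-spin representations $\Delta_\pm$.

On the Grassmannian $Y=OG(k,m)$ of isotropic $k$-planes $U$, these
representations are the spaces of sections of the spinor bundles $\cS$ and
$\cS_\pm$. The fibers at $U$ are $\Delta/U.\Delta$ and
$\Delta_\pm/U.\Delta_\mp$, the spin and half-spin representations of
$U^\perp/U$. When $m=2k$ there are two families of subspaces, which we indicate
by writing $k=n_+$ or $k=n_-$. On the first one the formula above holds, and
$\cS_+$ is a very ample line bundle. On the second one $\cS_+$ has rank $n$ and
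fiber $\Delta_+/\wedge^2U.\Delta_+$.

We write $X=(OG(k,m),\cE)$ for the zero locus of a general section $s$ of a
bundle $\cE$ of rank $r$. The \emph{spinorial Fano manifolds} of \cite{fm} are
the eighteen zero loci in Table~1. The bundles are globally generated, so $X$ is
smooth of codimension $r$.

\medskip
\begin{center}
\begin{tabular}{cclllc}
$m$ & $\cE$ & $k$ & $r$ & $\dim X$ & orbits\\ \hline
$8$ & $\cS_+$ & $3$ & $1$ & $8$ & Prop.~\ref{ten}\\
$8$ & $\cS_+\oplus\cS_-$ & $3$ & $2$ & $7$ & Prop.~\ref{ten}\\
$9$ & $\cS$ & $3$ & $2$ & $10$ & Prop.~\ref{ten}\\
$10$ & $\cS_+$ & $2,3,5_+$ & $4,2,1$ & $9,13,9$ & Prop.~\ref{ten}\\
$10$ & $\cS_+\oplus\cS_+$ & $3,5_+$ & $4,2$ & $11,8$ & Prop.~\ref{plusplus}\\
$10$ & $\cS_+\oplus\cS_-$ & $3$ & $4$ & $11$ & Prop.~\ref{plusminus}\\
$11$ & $\cS$ & $3$ & $4$ & $14$ & Prop.~\ref{ten}\\
$12$ & $\cS_+$ & $3,4,6_+$ & $4,2,1$ & $17,20,14$ & Prop.~\ref{ten}\\
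$14$ & $\cS_+$ & $3,4,5,7_+,7_-$ & $8,4,2,1,7$ & $19,26,28,20,14$
 & Prop.~\ref{fourteen}
\end{tabular}

\smallskip
{\small Table 1. The eighteen manifolds}
\end{center}

\medskip
Five of them were known before \cite{fm}. Linear sections of spinor varieties
are studied in \cite{pasquier,pasper,bucz,bfm}. The case $k=7_-$ is the double
Cayley Grassmannian, whose rigidity is proved in \cite{dg}.

\subsection*{Results}
We prove the following two statements.

\medskip\noindent {\bf Theorem A.} {\it The manifolds of Table 1 satisfy
$H^1(X,TX)=0$, and so are locally rigid, with the single exception of
$(OG(3,10),\cS_+\oplus\cS_-)$. For this manifold $h^1(X,TX)=1$.}

\medskip\noindent {\bf Theorem B.} {\it The manifolds of Table 1 are
quasi-homogeneous, apart from $(OG(4,14),\cS_+)$ and $(OG(5,14),\cS_+)$. On
these two, the general orbit of $Aut(X)$ has codimension exactly one.}

\medskip
Theorem A of \cite{fm} asserts rigidity in all eighteen cases, so it needs a
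correction. The reason is that $Spin_{10}$ has no open orbit in
$\PP(\Delta_+)\times\PP(\Delta_-)$; see Section~\ref{family}. Theorem B of
\cite{fm} gives the upper bound in the two exceptional cases, and leaves open
whether it is attained.

\subsection*{Methods and sources}
For rigidity we use the Koszul complex and Bott's theorem, following Wehler
\cite{wehler}, K\"uchle \cite{kuchle} and \cite{dg,fm}. In \cite{fm} the twisted
Koszul complexes are decomposed term by term, mostly by machine. We avoid these
decompositions. A regular weight must have a large coordinate, and this shows at
once that all but the first few terms are acyclic.

For quasi-homogeneity, \cite{fm} finds a suitable point on each manifold and
computes its stabilizer from the matrices of Sato and Kimura \cite{sk}. We use
instead a subgroup of $G$ that has an open orbit on $Y$ itself. In ten cases a
spherical subgroup preserves a line or a pencil of sections, and this is enough
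without finding any point. In the other eight cases we split $V$ into two
orthogonal summands, take for $U$ essentially the graph of an isometry, and move
the section rather than the point.

The normal forms of spinors go back to \cite{igusa,sk}. The factorization of a
general spinor in dimension $14$, and the Clifford algebra model in which we use
it, are found in the work of F.~Witt \cite{witt}; see also Abuaf and Manivel
\cite{am}. For $k=7_-$, the description of the open orbit by graphs is in
\cite{dg}.

Besides Bott's theorem, Witt's extension theorem and standard facts on spin
groups of dimension at most eight, we only rely on the results about spherical
subgroups stated before Proposition~\ref{ten}. No result of \cite{fm} is used.

\section{Proofs}

Throughout, $(Y,\cE)$ is taken from Table 1. The group
$\widehat G=G\times Aut(\cE)$ acts on $H^0(Y,\cE)$, where $Aut(\cE)$ is $\GG_m$,
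$\GG_m^2$ or $GL_2$.

\subsection*{Local rigidity}
We write weights in the basis $\eps_1,\dots,\eps_n$, normalized so that the dual
tautological bundle $\cU^\vee$ has weights $\eps_1,\dots,\eps_k$. The half-sum
of the positive roots has coordinates $\rho_i=\frac m2-i$. Let $\cE_\lambda$ be
the irreducible bundle with highest weight $\lambda$. Bott's theorem \cite{bott}
says that $\cE_\lambda$ is acyclic if $\lambda+\rho$ is singular. Otherwise
$\lambda+\rho$ is conjugate under the Weyl group to $\kappa+\rho$ with $\kappa$
dominant. The only non-zero cohomology group is then the simple module of
highest weight $\kappa$, and its degree is the number of weights $\beta$ of $TY$
such that $\langle\lambda+\rho,\beta^\vee\rangle<0$.

If $k\ne 7_-$, the weights of a spinor bundle are the vectors
$\frac12(1,\dots,1,\pm1,\dots,\pm1)$ with $k$ initial ones, subject to a parity
condition when $m$ is even. If $k=7_-$, they are the permutations of
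$\frac12(1,\dots,1,-1)$. The composition factors of $TY$ are
$\wedge^2\cU^\vee=\cE_{\eps_1+\eps_2}$ and, if $k<n$,
$\cU^\vee\otimes\cU^\perp/\cU=\cE_{\eps_1+\eps_{k+1}}$. On $OG(3,8)$ the last
bundle has a second summand $\cE_{\eps_1-\eps_4}$, which is handled by changing
the sign of $\eps_4$.

\begin{lemma}\label{vanishing}
Let $\cE_\phi$ be $\cO_Y$, an irreducible summand of $\cE$, or a composition
factor of $TY$, so that $\phi_1=0$, $\frac12$ or $1$ respectively. Suppose that
$H^q(Y,\cE_\phi\otimes\wedge^j\cE^\vee)\neq0$. Then:
\begin{enumerate}
\item $j\le 2\phi_1$ if $k\ne7_-$, and $j\le 2\phi_1+2$ if $k=7_-$;
\item $q\le j$, and the inequality is strict if $j>0$ and $\phi_1<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology comes from a summand $\cE_{\phi+\nu}$, where $\nu$ is a weight of
$\wedge^j\cE^\vee$ and $x=\phi+\nu+\rho$ is regular. The Weyl group acts by
signed permutations, so
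$$|x_i|=\kappa_1+\rho_1\ge\rho_1\qquad\text{for some } i.$$

(1) Suppose that $i\le k$. Since $x_i\ge-\frac{r+1}2>-\rho_1$, we get
$\rho_1\le x_i\le\rho_1+\phi_1+\nu_i$. This is the claim, because
$\nu_i=-\frac j2$ if $k\ne7_-$, and $\nu_i\le1-\frac j2$ if $k=7_-$.

Suppose that $i>k$. Then $\rho_i\le\rho_1-k$, so $|\phi_i|+|\nu_i|\ge k\ge2$. If
$r\le4$ we have $|\nu_i|\le1$, with equality only for $j=2$; hence
$j=2=2\phi_1$. Otherwise $Y=OG(3,14)$ and $|\nu_i|\le2$. This forces
$\phi=\eps_1+\eps_4$ and $\nu=(-2,-2,-2,2,0,0,0)$. But then $x=(5,3,2,6,2,1,0)$
is singular.

(2) A weight of $\cE$ pairs with any coroot to $0$ or $\pm1$. So $q$ is at most
the number of weights $\beta$ of $TY$ for which
$$h(\beta):=\langle\phi+\rho,\beta^\vee\rangle<j.$$
If $\phi$ is dominant, $h(\beta)$ is at least the height of $\beta^\vee$. For
$k\neq7_-$ this gives $q=0$ when $j\le1$. It gives $q\le2$ when $j=2$, since at
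most two weights of $TY$ are simple roots. For $k=7_-$ the smallest heights of
the roots $\eps_a+\eps_b$ are $1,2,3,3,4$, so that $q\le0,0,1,2,4$ for
$j=0,1,2,3,4$. By (1), these are all the possible values of $j$, and in both
cases the largest one requires $\phi_1=1$.

There remains $\phi=\eps_1+\eps_{k+1}$, for which $j\le2$. Here
$h(\eps_a-\eps_{k+1})\ge k-a$ for $a\le k$, and $h\ge2$ on the other weights of
$TY$. Hence $q\le j$.
\end{proof}

\begin{prop}\label{deformations}
The manifold $X$ is connected, $H^q(X,TX)=0$ for $q\ge2$, and $h^1(X,TX)$ is at
most the codimension of the orbit $\widehat G.s$ in $H^0(Y,\cE)$.
\end{prop}

\begin{proof}
The Koszul complex $\wedge^\bullet\cE^\vee$ resolves $\cO_X$. By
Lemma~\ref{vanishing}(2), the bundles $TY_{|X}$ and $\cE_{|X}$ have no higher
cohomology, and $H^1(\cI_X)=H^1(\cI_X\otimes\cE)=0$. So $X$ is connected, and
the sequence $0\to TX\to TY_{|X}\to\cE_{|X}\to0$ gives the vanishing for
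$q\ge2$. It also gives surjections
$$H^0(Y,\cE)\longrightarrow H^0(X,\cE_{|X})\longrightarrow H^1(X,TX).$$
The first map kills $End(\cE).s$. For $\xi\in\fg$, the restriction of $\xi.s$ to
$X$ is, up to sign, the normal component of the vector field $\xi$, so the second
map kills it. Thus the composition vanishes on the tangent space to
$\widehat G.s$.
\end{proof}

Note that $X$ is not empty. For $k\ne7_-$, Lemma~\ref{vanishing}(1) gives
$\chi(\cO_X)=1$; for $k=7_-$, a point is given in the proof of
Proposition~\ref{fourteen}.

\medskip
We now recall the normal forms. Let $\Sigma$ be the eight-dimensional spin
representation of a quadratic space $V_7$. It has an invariant symmetric form
$\langle\,,\rangle$. The group $Spin_7$ is transitive on the unit spinors
$\eta\in\Sigma$, with stabilizer $G_2$, and $G_2$ is transitive on the unit
vectors of $\eta^\perp$. Moreover
\begin{equation}\label{perp}
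\fso_7.\eta=V_7.\eta=\eta^\perp.
\end{equation}
Suppose that $V=V_7\perp V'$, where $V'$ has odd dimension and spin
representation $\Sigma'$. Then $\Delta_+$ and $\Delta_-$ both restrict to
$\Sigma\otimes\Sigma'$, and $v\wedge v'\in\fg$ acts on $\Delta_\pm$ as
$\pm c\,v\otimes v'$ for a constant $c\ne0$.

\begin{lemma}\label{normal}
Let $\eta,\eta'$ be unit spinors in dimension seven. The following sections have
an open $\widehat G$-orbit:
\begin{itemize}
\item[(a)] $1+e_{1\dots n}$ for $m=8,9,11,12$, and $1+e_{1234}$ for $m=10$, when
$\cE=\cS$ or $\cS_+$;
\item[(b)] $(\eta,\eta)\in\Delta_+\oplus\Delta_-$ for $m=8$;
\item[(c)] $\eta\otimes\id\in\Sigma\otimes End(\Sigma')=\Delta_+\oplus\Delta_+$
for $m=10$;
\item[(d)] $\eta\otimes\eta'\in\Delta_\pm$ for $m=14$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute the tangent spaces to the orbits. At $1+e_{1\dots n}$, the scalars and
$\fgl(E)$ produce $\wedge^0E\oplus\wedge^nE$. The subalgebras $\wedge^2E$ and
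$\wedge^2F$ produce $\wedge^2E$ and $\wedge^{n-2}E$. For $m$ odd, the rest of
$\fg$ produces $E$ and $\wedge^{n-1}E$. This covers all the degrees. For $m=10$,
the scalars and $\fgl(E)$ produce $\wedge^0E\oplus\wedge^4E$, and $\wedge^2E$
produces $\wedge^2E$.

In the other cases we apply (\ref{perp}) to the summands $\fso_7$ and
$V_7\otimes V'$ of $\fg$. In (b) they produce the diagonal and the antidiagonal
of $\eta^\perp\oplus\eta^\perp$. In (c) they produce $\eta^\perp\otimes\id$ and
$\eta^\perp\otimes\fsl(\Sigma')$. In (d) they produce $\eta^\perp\otimes\eta'$
and $\eta^\perp\otimes\eta'^\perp$. The missing directions, those along $\eta$,
are produced by $End(\cE)$ and $\fso(V')$.
\end{proof}

Proposition~\ref{deformations} and Lemma~\ref{normal} prove Theorem A for the
seventeen manifolds other than $(OG(3,10),\cS_+\oplus\cS_-)$.

\subsection*{Pencils of sections}
We turn to Theorem B. Recall that $X$ is irreducible.

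\begin{lemma}\label{pencil}
Let $K\subset G$ be a closed subgroup with finitely many orbits on $Y$. If $s$
lies in a $K$-stable subspace $\Lambda\subset H^0(Y,\cE)$ of dimension at most
two, then $X$ is quasi-homogeneous.
\end{lemma}

\begin{proof}
Some $K$-orbit $O$ meets $X$ in a dense subset. The common zero locus of
$\Lambda$ is $K$-stable and contained in $X$. If $O$ meets it, then $X$ is the
closure of $O$ and we are done. Otherwise, the only sections in $\Lambda$ that
vanish at a given point of $O\cap X$ are the multiples of $s$. If $y$ and $gy$
are two such points, with $g\in K$, then $g^{-1}s$ vanishes at $y$, so $g$
preserves $\CC s$. Hence the stabilizer of $\CC s$ is transitive on $O\cap X$.
\end{proof}

A subgroup of $G$ is \emph{spherical} if it has an open orbit on the full flag
variety. By a theorem of Brion and Vinberg \cite{brion,vinberg}, it then has
finitely many orbits there, and therefore on $Y$. The following subgroups are
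spherical (Kr\"amer \cite{kramer}, see also \cite[Table 1]{kr}):
$$GL_n\subset SO_{2n},\qquad GL_n\subset SO_{2n+1},\qquad G_2\subset SO_8,\qquad
Spin_7\times SO_2\subset SO_{10}.$$

\begin{prop}\label{ten}
The nine manifolds of Table 1 with $m\le12$ and $\cE$ irreducible are
quasi-homogeneous, and so is $(OG(3,8),\cS_+\oplus\cS_-)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{pencil} to the connected subgroups of $G$ lying over these four
groups, and to the sections of Lemma~\ref{normal}. The group $GL(E)$ preserves
the pencil $\langle1,e_{1\dots n}\rangle$. The group $G_2$ fixes $(\eta,\eta)$.
For $m=10$, the spinor $1+e_{1234}$ is a non-isotropic vector of a half-spin
representation of $Spin_8$, on which $Spin_2$ acts by scalars. So its line is
preserved by $Spin_7\times Spin_2$.
\end{proof}

\subsection*{Graphs of isometries}
For the last eight cases we choose a splitting $V=V_1\perp V_2$ and let
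$K=Spin(V_1)\times Spin(V_2)$. This group acts on $Y$ and on $\cE$. We are free
to twist its action on $\cE$ by a homomorphism $K\to Aut(\cE)$. Stabilizers are
denoted by subscripts.

\begin{lemma}\label{exchange}
Let $U\in X$ be a subspace whose projection to $V_2$ is non-degenerate, of
dimension $\min(k,\dim V_2)$. Then $K.U$ is open in $Y$, and the codimension of
$K_s.U$ in $X$ is
$$\dim K.s-r-\dim K_U.s.$$
\end{lemma}

\begin{proof}
The condition on the projection is open in $Y$. It implies that $U\cap V_2=0$,
so that $U$ embeds in $V_1$. Let $U,U'\in Y$ satisfy it. Up to $O(V_2)$ they have
the same image in $V_2$, and we can choose a linear isomorphism $U\to U'$
commuting with the projections to $V_2$. As $U$ and $U'$ are isotropic, it induces
an isometry between their images in $V_1$, which extends to $V_1$ by Witt's
theorem. So $O(V_1)\times O(V_2)$ is transitive on an open set containing $U$, and
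$K.U$ is open. Now compute the dimension of the orbit of the pair $(s,U)$ in two
ways:
\[\dim K.s+\dim K_s.U=\dim Y+\dim K_U.s.\qedhere\]
\end{proof}

Below, $A,B,C$ are planes with volume forms, $Spin_3=SL(C)$ and
$Spin_4=SL(A)\times SL(B)$. Under $Spin_3\times Spin_4$ we have
\begin{equation}\label{branch}
\Sigma=C\otimes(A\oplus B),
\end{equation}
and the form on $\Sigma$ is the product of the symplectic forms on $C$ and
$A\oplus B$. In particular the unit spinors of $C\otimes B$ form one
three-dimensional $SL(B)$-orbit, and likewise for $A$.

\begin{prop}\label{plusplus}
$(OG(k,10),\cS_+\oplus\cS_+)$ is quasi-homogeneous for $k=3$ and $k=5_+$.
\end{prop}

\begin{proof}
Take $V_1=V_7$ and $\dim V_2=3$. Write $\cE=\cS_+\otimes\Sigma'^\vee$, and twist
by the action of $Spin(V_2)$ on the second factor. The sections
$s=\eta\otimes\id$ of Lemma~\ref{normal}(c) then form a $K$-orbit of dimension
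$7$. Split $V_7=W\perp D$ with $\dim W=3$, and let $U$ be the isotropic graph of
an isomorphism $W\to V_2$. The group $K_U$ contains $Spin(D)=SL(A)\times SL(B)$
and a diagonal copy of $Spin(W)=SL(C)$, and they act on $\eta$ as in
(\ref{branch}).

The fiber of $\cS_+$ at $U$ is a half-spin representation of
$D\simeq U^\perp/U$, say $A$. By Schur's lemma, the evaluation map $\Delta_+\to A$
kills the $B$-isotypic component, and is of the form $f\otimes\id_A$ on the
$A$-isotypic one. So $s$ vanishes at $U$ if $\eta\in C\otimes B$. The
$SL(B)$-orbit of such an $\eta$ has dimension $3=7-r$, and Lemma~\ref{exchange}
settles the case $k=3$.

For $k=5_+$, choose $U'\in Y$ containing $U$. The fiber of $\cS_+$ at $U'$ is the
quotient of $A$ by a line $L$, and this quotient determines $U'$. So
$SL(C)\times SL(B)$ fixes $U'$, and $s$ vanishes at $U'$ if
$\eta\in C\otimes(L\oplus B)$. When the component of $\eta$ in $C\otimes L$ is
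not zero, its orbit under this group has dimension $2+3=7-r$.
\end{proof}

\begin{prop}\label{plusminus}
$(OG(3,10),\cS_+\oplus\cS_-)$ is quasi-homogeneous. Moreover, the general
$\widehat G$-orbit in $\Delta_+\oplus\Delta_-$ has codimension at most one.
\end{prop}

\begin{proof}
By Lemma~\ref{normal}(a), a general half-spinor is killed by an isotropic vector.
For a general pair of half-spinors these two vectors are not orthogonal, so we
may take them to be $f_5$ and $e_5$. Let $V_2=\langle e_5,f_5\rangle$ and
$V_1=V_2^\perp$. Then $s=(\delta,e_5\delta')$, where $\delta,\delta'$ are general
in the half-spin representation $\Theta=\wedge^{even}\langle e_1,\dots,e_4\rangle$
of $Spin(V_1)$. The group $Spin(V_2)$ rescales the two components of $s$, and we
twist its action so that it fixes them.

By triality $Spin(V_1)$ acts on $\Theta$ as $SO(\Theta)$. By Witt's theorem, $K.s$
therefore consists of the independent pairs with the same Gram matrix as
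$(\delta,\delta')$, and has dimension $13$. After rescaling $\delta$ and
$\delta'$ this matrix depends on one parameter, which proves the second
assertion.

Write $V_1=\langle\ell,\ell'\rangle\perp W\perp D$, with $\ell,\ell'$ isotropic,
$\dim W=2$ and $\dim D=4$. Let $U$ be spanned by $\ell$ and the isotropic graph of
an isomorphism $W\to V_2$. Under $Spin(W\perp D)=SL_4$ we have
$\Theta=M\oplus M^\vee$, where $M^\vee$ is the kernel of $\ell$ and the quadratic
form is the duality pairing. The group $K_U$ contains $Spin(D)$, under which
$M=A\oplus B$. It also contains the unipotent group
$R=\exp(\ell\wedge(W\perp D))\simeq\wedge^2M^\vee$, which acts on $\Theta$ by
$\sigma.(y,\xi)=(y,\xi+\sigma(y,\cdot))$.

The fibers of $\cS_+$ and $\cS_-$ at $U$ are the two half-spin representations of
$D$, say $A$ and $B$ in this order. A spinor killed by $\ell$ lies in
$\ell.\Delta$, hence vanishes at $U$. By Schur's lemma, $s$ vanishes at $U$ when
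$$\delta=(b,\xi),\qquad\delta'=(a,\xi'),\qquad 0\ne a\in A,\quad 0\ne b\in B.$$
Every Gram matrix is obtained for suitable $\xi,\xi'\in M^\vee$, so we may assume
that $s$ has this form. The group $Spin(D)$ moves $(a,b)$ in a four-dimensional
set. The group $R$ fixes $(a,b)$, and $R.s$ has dimension $5$ since
$R_s=\wedge^2(M/\langle a,b\rangle)^\vee$. Hence $\dim K_U.s\ge9=13-r$, and
Lemma~\ref{exchange} applies.
\end{proof}

\begin{prop}\label{fourteen}
The general orbit of $G_2\times G_2$ in $(OG(k,14),\cS_+)$ is open for
$k=3,7_+,7_-$, and has codimension one for $k=4,5$.
\end{prop}

\begin{proof}
Take $V_1=V_7$, and for $V_2$ the same space with the opposite form. The Clifford
algebra $\Cl=\Cl^+\oplus\Cl^-$ of $V_7$ is a spin module for $V$, through
$$(v,w).z=vz\pm zw\qquad\text{for } z\in\Cl^\pm .$$
The action of $\Cl$ on $\Sigma$ identifies each of $\Cl^\pm$ with
$End(\Sigma)=\Sigma\otimes\Sigma$, compatibly with $K$. The sections
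$s=\eta\otimes\eta'$ of Lemma~\ref{normal}(d) form a $K$-orbit of dimension $14$,
and the identity component of $K_s$ is $G_2\times G_2$.

Let $v_1,\dots,v_7$ be an orthonormal basis of $V_7$. Let
$W=\langle v_1,\dots,v_k\rangle$, let $D=W^\perp$, and let $U$ be the diagonal of
$W\oplus W$. Up to finite groups, $K_U=Spin(W)\times Spin(D)\times Spin(D)$, with
the first factor acting diagonally. The vector $(v_i,v_i)$ sends a monomial $v_I$
to $0$ if $i\in I$, and to $2v_iv_I$ otherwise. So $z\in\Cl^+$ vanishes at $U$
exactly when it has no component on the monomials of $\Cl^+(D)$.

A non-constant even monomial anticommutes with each of its factors, so it has
trace zero on $\Sigma$. The coefficient of $v_I\in\Cl^\pm$ in
$s=\eta\otimes\eta'\in\Cl^\pm$ is therefore, up to sign,
$\frac18\mathrm{tr}(v_Is)=\frac18\langle v_I\eta,\eta'\rangle$. Since $\Cl^+(D)$
is spanned by $Spin(D)$, we conclude for $k\ne7_-$ that
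\begin{center}
\emph{$s$ vanishes at $U$ if and only if $\eta$ and $\eta'$ generate orthogonal
$Spin(D)$-submodules of $\Sigma$.}
\end{center}
As soon as one such $s$ exists, the open set $K.U$ contains the general point of
$X$. By Lemma~\ref{exchange}, the codimension we want is then $14-r-d$, where $d$
is the largest dimension of a $K_U$-orbit of pairs $(\eta,\eta')$ with $s(U)=0$.

\smallskip\noindent $\bullet$ $k=3$, $r=8$. In (\ref{branch}), take
$\eta\in C\otimes A$ and $\eta'\in C\otimes B$. Each is moved in a
three-dimensional set by its own copy of $Spin(D)$. So $d\ge6$.

\smallskip\noindent $\bullet$ $k=4$, $r=4$. Now $Spin(D)=SL(C)$ in
(\ref{branch}). A unit spinor $\eta$ generates $C\otimes\Pi$ for a symplectic
plane $\Pi\subset A\oplus B$, and the condition is $\eta'\in C\otimes\Pi^\perp$.
For fixed $\Pi$, these pairs form one six-dimensional orbit of
$SL(C)\times SL(C)$. The planes $\Pi$ form the sphere
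$Sp_4/(SL_2\times SL_2)=SO_5/SO_4$. The group $Spin(W)$ acts on this sphere as
$SO_4$, whose largest orbits have dimension three. So $d=9$.

\smallskip\noindent $\bullet$ $k=5$, $r=2$. Here $\Sigma=M\oplus M$, where
$(M,\omega)$ is the natural representation of $Spin(W)=Sp_4$. The torus $Spin(D)$
acts by $(t,t^{-1})$, and $(a,b)\in\Sigma$ has square norm $\omega(a,b)$. The
conditions on $\eta=(a,b)$ and $\eta'=(a',b')$ are
$$\omega(a,b)=\omega(a',b')=1,\qquad\omega(a,b')=\omega(a',b)=0.$$
Let $u=\omega(a,a')$ and $u'=\omega(b,b')$. The Gram matrix of the four vectors
has Pfaffian $1-uu'$. For fixed $(u,u')$ with $uu'\neq1$, the solutions are thus
bases of $M$, and form one free $Sp_4$-orbit. The two tori act by
$(u,u')\mapsto(\tau u,\tau^{-1}u')$, where $\tau=tt'$. These $K_U$-orbits
therefore have dimension at most $10+1$, with equality for $(u,u')\ne(0,0)$. If
$uu'=1$, the four vectors lie in a hyperplane and are fixed by a one-parameter
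group of transvections, so the orbit has dimension at most $\dim K_U-1=11$. So
$d=11$.

\smallskip\noindent $\bullet$ $k=7_+$, $r=1$. Here $D=0$ and the condition is
$\eta\perp\eta'$. The group $Spin_7$ is transitive on orthonormal pairs, so
$d=7+6$.

\smallskip\noindent $\bullet$ $k=7_-$, $r=7$. Instead of changing the family of
$U$, we replace $\Cl^+$ by $\Cl^-$. The fiber $\Cl^-/\wedge^2U.\Cl^-$ has basis
$v_1,\dots,v_7$, so $s(U)=0$ means that $\eta'\perp V_7.\eta$. By (\ref{perp}) this
says that $\eta'=\pm\eta$. So $d=7$.
\end{proof}

At this point Theorem B is proved in the form stated in \cite{fm}. To get the
exact cohomogeneity in the two exceptional cases, we must exclude extra
automorphisms.

\begin{prop}\label{aut}
For $k=4,5$, every vector field on $(OG(k,14),\cS_+)$ comes from
$\fg_2\times\fg_2$.
\end{prop}

\begin{proof}
We claim that in Lemma~\ref{vanishing} the equality $q=j>0$ is now impossible,
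even when $\phi_1=1$. For $\phi=\eps_1+\eps_2$, this is because only one weight
of $TY$ is a simple root. For $\phi=\eps_1+\eps_{k+1}$, equality requires
$x_{k+1-j}-x_{k+1}<0$, and this integer is at least $(j-1)-j$. Since $k-j\ge2$,
we would get $x_{k+1}=x_{k+1-j}+1=x_{k-j}$, and $x$ would be singular.

It follows that $\fg=H^0(Y,TY)$ surjects onto $H^0(X,TY_{|X})$. By
Lemma~\ref{vanishing}(1), $H^0(\cI_X\otimes\cE)=End(\cE).s=\CC s$. So the vector
fields on $X$ come from the stabilizer of $\CC s$ in $\fg$. This stabilizer has
dimension $91-63=28$, hence equals $\fg_2\times\fg_2$.
\end{proof}

\section{A one-parameter family}\label{family}

It remains to treat the exception in Theorem A.

\begin{prop}
The manifold $X=(OG(3,10),\cS_+\oplus\cS_-)$ has $h^0(X,TX)=16$ and
$h^1(X,TX)=1$. In particular it is not locally rigid.
\end{prop}

\begin{proof}
We first compute $\chi(TX)$. By Lemma~\ref{vanishing},
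$$\chi(\cE_{|X})=h^0(\cE)-\dim End(\cE)=32-2=30.$$
By the same lemma, only the terms $j\le2$ of the Koszul complex contribute to
$\chi(TY_{|X})$. The two factors of $TY$ have $\phi+\rho=(5,4,2,1,0)$ and
$(5,3,2,2,0)$, so the term $j=0$ contributes $\dim\fg=45$. For $j=1$ we add
$\nu=-\frac12(1,1,1,\pm1,\pm1)$, and the result is always singular. For $j=2$ we
have
$$\wedge^2\cE^\vee=\det\cU\otimes(\cO_Y\oplus\cO_Y\oplus\cU^\perp/\cU),$$
and only $\nu=(-1,-1,-1,1,0)$ gives regular weights. These are $(4,3,1,2,0)$ and
$(4,2,1,3,0)$, and each occurs once. They contribute a copy of $\CC$ in degree one
and a copy in degree two, which cancel. Hence $\chi(TX)=45-30=15$, and by
Proposition~\ref{deformations}
$$h^1(X,TX)=h^0(X,TX)-15.$$

In the notation of Proposition~\ref{plusminus}, the stabilizer of
$(\delta,\delta')$ in $\fso(V_1)=\fso(\Theta)$ is a copy of $\fso_6$, and
$\fso(V_2)$ preserves the lines spanned by the two components of $s$. So
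$\fso_6\times\fso_2$ acts on $X$. The first factor acts non-trivially, since $K_s$
has an orbit of dimension $11$. So does the second, since it moves $U$. Every
non-zero ideal of $\fso_6\times\fso_2$ contains one of the factors, so the action
is faithful. Therefore $h^0(X,TX)\ge16$ and $h^1(X,TX)\ge1$.
Propositions~\ref{deformations} and~\ref{plusminus} give $h^1(X,TX)\le1$. Finally
$H^2(X,TX)=0$, so the Kuranishi space of $X$ is a smooth curve.
\end{proof}

\noindent {\it Remark.} In \cite{fm}, a remark on $(OG(2,10),\cS_+\oplus\cS_-)$
infers that $Spin_{10}$ has an open orbit in $\PP(\Delta_+)\times\PP(\Delta_-)$,
from the fact that two general spinors have stabilizer $\fsl_4\simeq\fso_6$. The
stabilizer of the two \emph{lines} also contains $\fso_2$, so the orbit has
dimension $29$ rather than $30$. The invariant of the pair of lines is
$\langle\delta,\delta'\rangle^2/\langle\delta,\delta\rangle
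\langle\delta',\delta'\rangle$.

\end{document}
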